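\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sK}{\mathcal K}
\newcommand{\bK}{\bar{\mathcal K}}
\newcommand{\sE}{\mathcal E}
\newcommand{\sR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\mathrm{par}}
\newcommand{\tn}[1]{[\![#1]\!]}
\allowdisplaybreaks

\begin{document}
\title{On the Particle Approximation of Graphon McKean--Vlasov SDEs of Nemytskii-type}
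\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ diffusions indexed by the vertices of a graph. Both the drift and the diffusion matrix of each particle depend on the density of its neighbours, measured at a small spatial scale $\eps$. We prove propagation of chaos on \emph{every} undirected graph whose minimal degree $D$ satisfies $D\eps^d\ge N^\gamma$ for some $\gamma>0$, for as long as the limiting densities stay H\"older continuous. The degree threshold and the statistical error $(D\eps^d)^{-1/2}$ are optimal up to arbitrarily small powers of $N$, and the parabolicity condition on the coefficients is sharp up to its endpoint.

As a consequence we obtain the graphon limit conjectured by Grube, Pang and R\"ockner, in the whole moderate regime $\beta\in(0,1)$, under cut-norm convergence without a rate, and also for sparse graphs. We further prove that the limiting equation with density dependent noise is locally well-posed for all graphons. It is globally well-posed for data of any size if the dependence of the noise on the density is weak.
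\end{abstract}

\section{Introduction}
\subsection{Motivation}
For a graphon $K$, Grube, Pang and R\"ockner \cite{GPR} introduced the following system of McKean--Vlasov SDEs on $\R^d$, indexed by $u\in[0,1]$:
\begin{equation}\label{SDE}
dX^u_t=b\big(t,X^u_t,\rho^u(t,X^u_t)\big)dt+\sigma\big(t,X^u_t,\rho^u(t,X^u_t)\big)dB^u_t,\qquad
\rho^u=\frac{\int_0^1K(u,v)p^v\,dv}{\int_0^1K(u,v)\,dv}.
\end{equation}
Here $p^v(t,\cdot)$ is the density of $X^v_t$. They conjectured that \eqref{SDE} describes the large $N$ behaviour of
\begin{equation}\label{PS}
\begin{split}
dX^i_t&=b\big(t,X^i_t,\rho^N_i(t,X^i_t)\big)dt+\sigma\big(t,X^i_t,\rho^N_i(t,X^i_t)\big)dB^i_t,\qquad i=1,\dots,N,\\
\rho_i^N(t,x)&=\frac1{N_i}\sum_{j=1}^N\xi_{ij}V_\eps(x-X^j_t),\qquad N_i=\sum_{j=1}^N\xi_{ij},\qquad V_\eps=\eps^{-d}V^0(\cdot/\eps).
\end{split}
\end{equation}
In their formulation $\eps=N^{-\beta/d}$ with any $\beta\in(0,1)$, and the adjacency matrix $(\xi_{ij})$ is sampled from step graphons that converge to $K$, for instance in cut norm. They solved \eqref{SDE} for constant $\sigma$ and left the convergence of \eqref{PS} open.

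There are two obstacles. First, the density enters the noise. Girsanov's theorem is therefore unavailable, and an error in the density feeds back into the highest order term of the Fokker--Planck equation. A direct coupling argument loses a factor $\exp(\eps^{-C})$ and only allows $\eps$ to decay logarithmically.

The second obstacle is specific to graphs. Every vertex has its own density $\rho^N_i$, and these densities satisfy no closed equation. Near a given point of space, the interaction takes place on the subgraph induced by the particles that happen to be there. This subgraph contains a fraction of order $\eps^d$ of the vertices, and the dynamics itself selects it. The cut norm gives no information about an individual subgraph of this size.

\subsection{Goals of this paper}
We prove the conjecture for H\"older continuous data and coefficients, and we deduce it from a statement that requires no structure of the graph at all.

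Theorem \ref{thm:main} compares \eqref{PS} with the analogue of \eqref{SDE} on the same finite graph. If the minimal degree $D$ satisfies $D\eps^d\ge N^\gamma$, then with high probability
\[
\sup_{i,t,x}|\rho^N_i(t,x)-\rho_i(t,x)|\le N^{o(1)}\big(\eps^\alpha+(D\eps^d)^{-1/2}\big),
\]
where $\alpha$ is the H\"older exponent of the limiting densities. The quantity $D\eps^d$ is the order of the number of neighbours within interaction range of a vertex of minimal degree. The graph may be deterministic, sparse and irregular, and it need not be an expander. Theorem \ref{thm:graphon} then gives convergence to \eqref{SDE}.

These results require a solution theory for \eqref{SDE} with density dependent $\sigma$, which is provided by Theorem \ref{thm:wp}. Regular solutions always exist up to a time that does not depend on the graph. If $\sigma$ depends weakly on the density, in a sense that does not involve the initial data, they exist for all times. We do not exclude blow-up for strongly density dependent $\sigma$, and in that case convergence is proved up to the blow-up time. We also do not treat the merely measurable drifts and initial densities that \cite{GPR} allows for constant $\sigma$.

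The proof of Theorem \ref{thm:main} starts from an approximate linear equation for the error $\rho^N-\rho$. The operator in this equation is random. Its deterministic counterpart can be inverted uniformly over all graphs, because the linearized equation has a hidden Markov structure (Lemma \ref{lem:semigroup}). On a sparse graph the difference of the two operators need not be small. We show that a fixed \emph{power} of the resulting error operator is small. Indeed, averages over neighbourhoods can be encoded by very sparse vectors, and there are so few of these that a law of large numbers holds for all of them at once (Lemma \ref{lem:mixing}). Each double application of the error operator therefore shrinks the set of badly approximated vertices by a power of $N$. After boundedly many steps none remain.

\subsection{Literature}
Moderately interacting diffusions go back to Oelschl\"ager \cite{Oel}, who treated density dependent drifts for $\beta<d/(d+2)$. Jourdain and M\'el\'eard \cite{JM} included density dependent noise with logarithmic scaling. That scaling is also used for cross-diffusion systems with finitely many species in \cite{CDHJ,Hub}. More recently, \cite{LYZ} gives relative entropy estimates for multi-species systems, \cite{BC} reaches an algebraic scaling for a Keller--Segel model with signal dependent diffusion, and \cite{PME} derives the porous medium equation in the full moderate regime. None of these works involves an interaction graph.

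For particles on graphs, the theory mostly concerns interactions of fixed range; see \cite{DGL,BCW,CDP,JPS}. The mean field games of Djete, discussed in \cite[Section 1.3]{GPR}, combine a graphon with moderate interaction, but their diffusion coefficient does not depend on the law. The uniqueness theorem of \cite{GPR}, which builds on \cite{BR}, lets the diffusion coefficient of label $u$ depend on $p^u$ only. We know of no earlier convergence result for \eqref{PS} on general graphs with density dependent $\sigma$.

Several of our tools are borrowed. Uniform estimates for mollified empirical measures by Duhamel's formula appear in \cite{FLO}, and bootstrap arguments in probability are familiar from \cite{LP}. For finitely many equations, local well-posedness under a spectral condition is due to Amann \cite{Am}; see \cite{GM} for a Littlewood--Paley approach. Our global bound uses Campanato's iteration \cite{Cam}. The sparse encoding is a variant of Maurey's empirical method \cite{Pis}, and taking a union bound over short encodings is in the spirit of \cite{KW}.

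\subsection{Structure of the paper}
Section \ref{sec:def} defines solutions and Section \ref{sec:results} states the results. Section \ref{sec:linear} treats the linearized equation. Theorem \ref{thm:wp} is proved in Section \ref{sec:wp}, Theorem \ref{thm:main} in Sections \ref{sec:main} and \ref{sec:claim}, and Theorem \ref{thm:graphon} in Section \ref{sec:graphon}. Appendix \ref{app} collects estimates for backward equations.

\subsection{Notation}
We put $a=\frac12\sigma\sigma^*$ and $\nabla^2:F=\sum\partial_{x_k}\partial_{x_l}F^{kl}$.

Let $E$ be a Banach space, $\kappa\in(0,1)$, and $v:[0,T]\times\R^d\to E$ continuous. Then $\|v\|_{0,E}$ is the supremum norm. The norm $\|v\|_{\kappa,E}$ adds the supremum over $t$ of the $\kappa$-H\"older seminorm in $x$. The norm $\|v\|^\pr_{\kappa,E}$ further adds the $\kappa/2$-H\"older seminorm in $t$. For $E=L^\infty$ we write $\|v\|_{\kappa,\infty}$, and so on.

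We use the Poisson kernel
\[
\Gamma_\lambda(x)=\lambda(\lambda^2+|x|^2)^{-(d+1)/2},
\]
which satisfies $\Gamma_\lambda*\Gamma_\mu=c_d\Gamma_{\lambda+\mu}$. It changes by a bounded factor if $x$ moves by $O(\lambda)$ or if $\lambda$ is doubled. Finally, $\|\cdot\|_\square$ is the cut norm and $d_{BL}$ is the bounded Lipschitz distance between laws on path space.

\section{Definition of solutions}\label{sec:def}
We treat graphs and graphons together. Let $(I,\pi)$ be a probability space. An \emph{averaging operator} is a positivity preserving linear operator $W$ on $L^1(\pi)$ such that $W1=1$ and $\int fWg\,d\pi=\int gWf\,d\pi$ for $f\in L^\infty$, $g\in L^1$. It is a contraction on $L^1(\pi)$ and on $L^\infty(\pi)$. There are two main examples.

\begin{itemize}
\item A graphon with positive degrees gives $W_Kf(u)=\int K(u,v)f(v)dv/\int K(u,v)dv$, with $\pi(du)$ proportional to $\big(\int K(u,v)dv\big)du$.
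\item By a \emph{graph} we mean a symmetric matrix $(\xi_{ij})\in[0,1]^{N\times N}$ with $D:=\min_iN_i>0$. It gives the matrix $W$ with entries $w_{ij}=\xi_{ij}/N_i$, and $\pi_i=N_i/\sum_kN_k$.
\end{itemize}

The Fokker--Planck system associated with $W$ is
\begin{equation}\label{FPE}\tag{GFPE}
\partial_tp=\nabla^2:\big(a(t,x,Wp)\,p\big)-\dv\big(b(t,x,Wp)\,p\big),\qquad p(0)=p_0 .
\end{equation}

\begin{definition}
A \emph{regular solution} on $[0,T]$, with exponent $\alpha$, is a map $p:[0,T]\times\R^d\to L^\infty(\pi)$ with $\|p\|^\pr_{\alpha,\infty}<\infty$ that satisfies \eqref{FPE} in the sense of distributions. We write $\rho=Wp$.
\end{definition}

Under Condition (H1) below, the operator
\[
L^u=a(t,x,\rho^u):\nabla^2+b(t,x,\rho^u)\cdot\nabla
\]
has bounded, H\"older continuous and uniformly elliptic coefficients for almost every $u$. Its martingale problem with initial density $p^u_0$ therefore has a unique solution $Q^u$ \cite[Chapter 7]{SV}. By \eqref{duality}, the time marginals of $Q^u$ are $p^u(t,x)dx$. In particular, regular solutions remain probability densities. For $W=W_K$, the measure $Q^u$ is the law of $X^u$ in \eqref{SDE}. Only these laws matter here, so no Fubini extension is needed. On a graph we write $p_i,\rho_i,L_i,Q_i$.

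In \eqref{PS}, the $B^i$ are independent Brownian motions, and the $X^i_0$ are independent with densities $p_{0,i}$. For fixed $N$ and $\eps$, the system has a weak solution, unique in law, again by \cite{SV}.

\section{Main results}\label{sec:results}
Fix $\alpha\in(0,1)$ and a probability density $V^0$ in the Schwartz class. We impose the following conditions.
\begin{enumerate}
\item[(H1)] The coefficients $b,\sigma$ are defined on $[0,\infty)\times\R^d\times\R$ and are smooth in the last variable $r$. For all $M>0$ and $n\ge0$, the functions $\partial_r^nb$ and $\partial_r^n\sigma$ are bounded, $\alpha/2$-H\"older in $t$ and $\alpha$-H\"older in $x$, uniformly for $|r|\le M$. The matrix $a$ is uniformly positive definite for $|r|\le M$.
\item[(H2)] For every $M>0$ there is $\theta<1$ such that
\[
r\,|\zeta\cdot\partial_ra(t,x,r)\zeta|\le\theta\,\zeta\cdot a(t,x,r)\zeta\qquad\text{for all }t,x,\ \zeta\in\R^d,\ r\in[0,M].
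\]
\item[(H3)] The initial data are probability densities with $\|p_0^u\|_{C^\alpha}+\int|x|p^u_0(x)dx\le M_0$ for all $u$.
\end{enumerate}
For example, (H2) holds for $a=(1+r)^m\mathrm{Id}$ with $|m|\le1$. For $m=1$ and a step graphon, \eqref{FPE} is a Shigesada--Kawasaki--Teramoto system.

\subsection{Well-posedness of \eqref{FPE}}
\begin{theorem}\label{thm:wp}
Assume (H1)--(H3), and let $W$ be any averaging operator.
\begin{enumerate}[label=(\roman*)]
\item There is a unique maximal regular solution, defined on some interval $[0,T^*)$. There are $T_0,M>0$, depending on $M_0$ and the coefficients but not on $W$, such that $T^*>T_0$ and $\|p\|^\pr_{\alpha,\infty}\le M$ on $[0,T_0]$.
\item There is $\theta_0>0$, depending only on $d$, $\alpha$ and the ellipticity bounds of $a(\cdot,\cdot,0)$, with the following property. Suppose that $b$ is bounded, that the H\"older bound for $a$ in (H1) is uniform in $r\ge0$, and that
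\begin{equation}\label{weak}
|a(t,x,r)-a(t,x,0)|+r|\partial_ra(t,x,r)|\le\theta_0\qquad\text{for all }t,x\text{ and }r\ge0 .
\end{equation}
Then $T^*=\infty$, and $\|p\|^\pr_{\alpha,\infty}$ is bounded on every $[0,T]$ independently of $W$.
\end{enumerate}
\end{theorem}

\subsection{Propagation of chaos on arbitrary graphs}
The next theorem is our main result. By Theorem \ref{thm:wp}, its assumption on $p$ holds for all graphs if $T\le T_0$, and for all graphs and all $T$ in case (ii).

\begin{theorem}\label{thm:main}
Assume (H1)--(H3), and fix $T,M,\gamma>0$. Consider any graph on $N$ vertices and any $\eps>0$ such that
\begin{equation}\label{regime}
\eps\le N^{-\gamma},\qquad D\eps^d\ge N^\gamma,
\end{equation}
and such that \eqref{FPE} on this graph has a regular solution with $\|p\|^\pr_{\alpha,\infty}\le M$ on $[0,T]$.
\begin{enumerate}[label=(\roman*)]
\item For all $\kappa,k>0$ there is $N_0$, independent of the graph and of $\eps$, such that for $N\ge N_0$
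\[
\P\Big(\max_i\sup_{t\le T,\ x\in\R^d}|\rho_i^N(t,x)-\rho_i(t,x)|>N^\kappa\big(\eps^\alpha+(D\eps^d)^{-1/2}\big)\Big)\le N^{-k}.
\]
\item For every fixed $n$,
\[
\max_{i_1<\dots<i_n}d_{BL}\big(\mathcal L_{(X^{i_1},\dots,X^{i_n})},\,Q_{i_1}\otimes\dots\otimes Q_{i_n}\big)\to0\qquad\text{as }N\to\infty,
\]
uniformly over all such graphs and $\eps$.
\end{enumerate}
\end{theorem}

If all particles have the same initial law, then $p_i$ does not depend on $i$ or on the graph, since $W1=1$. Every graph satisfying \eqref{regime} then has the same limit, namely the classical McKean--Vlasov SDE of Nemytskii-type.

\begin{remark}[Sharpness]
\begin{enumerate}[label=(\roman*)]
\item The degree threshold cannot be lowered by a power of $N$. Let $\sigma$ be constant, $b$ bounded, $V^0$ compactly supported and $\eps=N^{-\beta/d}$. Take simple graphs with all degrees at most $N^{-\gamma}\eps^{-d}$. Girsanov's theorem for $X^i-X^j$ and H\"older's inequality give $\P(|X^i_t-X^j_t|\le C\eps)\le C_\kappa\eps^{d-\kappa}$ for all $\kappa>0$. Hence $\P(\rho^N_i(t,X^i_t)\ne0)\to0$, and the interaction disappears in the limit.
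\item On a simple graph, the standard deviation of $\rho_i^N(0,x)$ is already of order $(N_i\eps^d)^{-1/2}$ wherever $\rho_i(0,x)$ is bounded below.
\item Let $a=a(r)$ be scalar and $b=0$. The linearization of \eqref{FPE} at the constant state $r$ is $\partial_tv=(a(r)+ra'(r)W)\Delta v$. On a bipartite graph, $W$ has both eigenvalues $\pm1$. If $r|a'(r)|>a(r)$, one of these modes solves a backward heat equation. Up to its endpoint, (H2) is thus necessary for parabolicity on all graphs.
\end{enumerate}
\end{remark}

\subsection{Convergence to the graphon equation}
Let $K^N$ be a step graphon with value $K^N_{ij}$ on $I_i\times I_j$, where $I_i=((i-1)/N,i/N]$. Given $q_N\in(0,1]$, let $\xi_{ij}=\xi_{ji}$, $i\le j$, be independent Bernoulli variables with means $q_NK^N_{ij}$. They are independent of the initial positions and the noise. We take $p_{0,i}=N\int_{I_i}p_0^u\,du$, and we set $\rho_i^N=0$ if $N_i=0$.

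\begin{theorem}\label{thm:graphon}
Assume (H1)--(H3). Suppose that $\|K^N-K\|_\square\to0$ and $\inf_{N,u}\int_0^1K^N(u,v)dv>0$. Let $\beta\in(0,1)$, $\eps=N^{-\beta/d}$, and $q_N\ge N^{\beta-1+\gamma}$ for some $\gamma>0$. Let $p$ be the regular solution for $W_K$, and let $T<T^*$.

Then there are $c,C>0$ such that, for every $k$ and all large $N$, with probability at least $1-N^{-k}$,
\begin{equation}\label{graphonrate}
\sup_{t\le T,\ x\in\R^d}\int_0^1\big|\rho^N_{\lceil Nu\rceil}(t,x)-\rho^u(t,x)\big|\,du\le C\|K^N-K\|_\square^{1/2}+N^{-c}.
\end{equation}
Moreover, $\frac1N\sum_i\delta_{(i/N,X^i)}$ converges weakly, in probability, to the measure $du\,Q^u$ on $[0,1]\times C([0,T];\R^d)$.
\end{theorem}

The setting of \cite{GPR} is $q_N=1$. Deterministic dense graphs are included by taking $K^N$ with values in $\{0,1\}$. No relation between $\eps$ and $\|K^N-K\|_\square$ is required.

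\section{The linearized equation}\label{sec:linear}
In this section $W$ is an averaging operator and $E$ is $L^1(\pi)$ or $L^\infty(\pi)$. No constant depends on $W$. Fix $M$. By (H1) and (H2), after increasing $\theta<1$ there is $r_0>0$ such that
\begin{equation}\label{H2'}
(r+r_0)|\zeta\cdot\partial_ra\,\zeta|\le\theta\,\zeta\cdot a\zeta\qquad\text{for }r\in[0,M].
\end{equation}

\begin{lemma}\label{lem:semigroup}
Let $q,\mathsf a,\mathsf a'\in L^\infty(\pi)$, with $\mathsf a'$ complex valued, satisfy
\[
0\le q\le M,\qquad 0<a_-\le\mathsf a\le a_+,\qquad|\mathsf a'|\le\theta\,\mathsf a\,\frac{q+r_0}{Wq+r_0}.
\]
Then $\|e^{-s(\mathsf a+\mathsf a'W)}\|_{E\to E}\le Ce^{-cs}$ for $s\ge0$, where $c,C>0$ depend only on $a_\pm,\theta,M,r_0$.
\end{lemma}
\begin{proof}
Put $\tilde q=q+r_0$ and $\Pi f=(\tilde q/W\tilde q)\,Wf$. This operator preserves positivity. It satisfies $\Pi\tilde q=\tilde q$ and, by symmetry of $W$,
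\[
\int(W\tilde q)\,\Pi f\,d\pi=\int(W\tilde q)f\,d\pi .
\]
Hence $\|\Pi^n\|_{E\to E}\le(M+r_0)/r_0$ for all $n$ and for both choices of $E$.

Fix $\theta'\in(\theta,1)$. The union of the discs $\{|z-y|\le\theta'y\}$, $y\in[a_-,a_+]$, is a compact subset of the open right half-plane. For $z$ outside it we have $|(z-\mathsf a)^{-1}\mathsf a'Wf|\le(\theta/\theta')\Pi|f|$. Therefore the series
\[
(z-\mathsf a-\mathsf a'W)^{-1}=\sum_{n\ge0}\big((z-\mathsf a)^{-1}\mathsf a'W\big)^n(z-\mathsf a)^{-1}
\]
converges, with a uniform bound. Integrate $e^{-sz}$ against it along a fixed contour in the right half-plane that surrounds the discs.
\end{proof}

Let $q\ge0$ satisfy $\|q\|^\pr_{\alpha,\infty}\le M$ on $[0,T]$. We set
\[
A=a(\cdot,Wq),\quad A'=q\,\partial_ra(\cdot,Wq),\quad\fb=b(\cdot,Wq),\quad\fb'=q\,\partial_rb(\cdot,Wq),
\]
and consider
\begin{equation}\label{lin}
\partial_tv=\nabla^2:\big(Av+A'WV_\eps*v+F_2\big)-\dv\big(\fb v+\fb'WV_\eps*v+F_1\big),\qquad v(0)=v_0 .
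\end{equation}
We allow $\eps=0$, meaning that the convolution is omitted.

\begin{proposition}\label{prop:lin}
For $\kappa\in(0,\alpha]$ there are $\eps_0,C>0$ such that, for $0\le\eps\le\eps_0$, equation \eqref{lin} has a unique solution with $\|v\|_{\kappa,E}<\infty$, and
\[
\|v\|^\pr_{\kappa,E}\le C\big(\|v_0\|_{\kappa,E}+\|F_2\|_{\kappa,E}+\|F_1\|_{0,E}\big).
\]
The same constants work on shorter time intervals. If $A'=\fb'=0$, then $A$ may be any uniformly elliptic field with $\|A\|^\pr_{\alpha,\infty}<\infty$, and $\fb$ any bounded continuous field.
\end{proposition}
\begin{proof}
We drop $E$ from the notation. Subtracting $v_0$, we may assume $v_0=0$. We multiply $v$ and the sources by $e^{-\varpi t}$, with $\varpi$ large. This adds $\varpi v$ to the left-hand side.

\textbf{Step 1: Frozen coefficients.} Let $A_0,A_0'$ be the values of $A,A'$ at a point $(t_0,x_0)$. Suppose that $g$ is bounded, $g(0)=0$ and
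\begin{equation}\label{frozen}
\partial_tg+\varpi g=\nabla^2:(A_0g+A_0'WV_\eps*g+G_2)+\dv G_1+G_0 .
\end{equation}
Put $\mathfrak n=\|G_2\|_\kappa+\|G_1\|_0+\|G_0\|_0$. The operator valued symbol of this equation is
\[
\mathsf m(\zeta)=\zeta\cdot A_0\zeta+\widehat{V^0}(\eps\zeta)\,(\zeta\cdot A_0'\zeta)\,W .
\]
Since $|\widehat{V^0}|\le1$, \eqref{H2'} and Lemma \ref{lem:semigroup} give $\|e^{-s\mathsf m(\zeta)}\|\le Ce^{-cs|\zeta|^2}$.

On a fixed annulus, all derivatives of $4^{-n}\mathsf m(2^n\cdot)$ are bounded uniformly in $n$ and $\eps$. By Duhamel's formula, each derivative of $e^{-s\mathsf m(2^n\cdot)}$ is then bounded there by $Ce^{-cs4^n}$, with a smaller $c$. Integration by parts shows that the convolution kernel of $e^{-s\mathsf m}$, smoothly localized to $|\zeta|\sim2^n$, has $L^1$ norm at most $Ce^{-cs4^n}$. For the low frequency part the bound is $Ce^{Cs}$.

Let $\Delta_n$, $n\ge-1$, be the Littlewood--Paley blocks. We use the equivalence $\|g\|_\kappa\simeq\sup_n2^{n\kappa}\|\Delta_ng\|_0$ \cite[Chapter 2]{BCD}, whose proof is the same for Banach space valued functions. For large $\varpi$ we obtain $\|\Delta_ng\|_0\le C2^{n(2-\kappa)}(\varpi+4^n)^{-1}\mathfrak n$. Thus
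\begin{equation}\label{frozenest}
\|g\|_\kappa\le C\mathfrak n,\qquad\|g\|_0\le C\varpi^{-\kappa/2}\mathfrak n .
\end{equation}

\textbf{Step 2: Localization.} Let $\psi$ be a smooth cutoff that equals one within parabolic distance $\varsigma$ of $(t_0,x_0)$ and vanishes beyond distance $2\varsigma$. Then $g=\psi v$ solves \eqref{frozen} with
\[
G_2=\psi F_2+\psi(A-A_0)v+\psi(A'-A_0')WV_\eps*v+A_0'W\big(\psi V_\eps*v-V_\eps*(\psi v)\big).
\]
The terms $G_1,G_0$ contain no derivatives of $v$. The commutator in $G_2$ has norm at most $C_\varsigma\eps\|v\|_\kappa$. Let $\mathfrak n$ now denote the supremum over $(t_0,x_0)$. Then
\[
\mathfrak n\le(C\varsigma^\alpha+C_\varsigma\eps)\|v\|_\kappa+C_\varsigma\big(\|v\|_0+\|F_2\|_\kappa+\|F_1\|_0\big).
\]
By \eqref{frozenest}, $\|v\|_0\le C\varpi^{-\kappa/2}\mathfrak n$ and $\|v\|_\kappa\le C\mathfrak n+C_\varsigma\|v\|_0$. Choose $\varsigma$ small, and then $\eps_0$ small and $\varpi$ large. All terms involving $v$ are absorbed, which bounds $\|v\|_\kappa$. The equation then bounds $\|\Delta_n(v(t)-v(s))\|$ by $C2^{-n\kappa}\min\{1,4^n|t-s|\}$ times the norm of the data. Summing over $n$ gives the regularity in time.

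\textbf{Step 3: Existence.} For $s\in[0,1]$, replace $(A,A',\fb,\fb')$ by $((1-s)\mathrm{Id}+sA,sA',s\fb,s\fb')$. The hypothesis of Lemma \ref{lem:semigroup} is preserved, so the estimate is uniform in $s$. At $s=0$ we have the heat equation, and the method of continuity applies.
\end{proof}

\section{Proof of Theorem \ref{thm:wp}}\label{sec:wp}
With $q,A,A'$ as above, Taylor's formula gives
\begin{equation}\label{taylor}
a\big(\cdot,W(q+v)\big)(q+v)=Aq+Av+A'Wv+\mathcal N_2(v),\qquad\mathcal N_2(v)=\Xi_1\,v\,Wv+\Xi_2\,q\,(Wv)^2 .
\end{equation}
Here $\Xi_l=\Xi_l(t,x,Wq,Wv)$ is H\"older in $(t,x)$ and smooth in its other arguments. The drift has an analogous remainder $\mathcal N_1(v)$.

\subsection{Proof of (i)}
Take $q=p_0$, constant in time, together with $\eps=0$ and $E=L^\infty$. Then $p=q+v$ solves \eqref{FPE} if and only if $v$ solves \eqref{lin} with $v_0=0$, $F_2=Aq+\mathcal N_2(v)$ and $F_1=\fb q+\mathcal N_1(v)$.

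Suppose that $v,v'$ vanish at $t=0$ and have parabolic norm at most $M'$. Since $\|v\|_{0,\infty}\le T^{\alpha/2}\|v\|^\pr_{\alpha,\infty}$, the product rule for H\"older norms gives, for $T\le1$,
\[
\|\mathcal N_l(v)-\mathcal N_l(v')\|_{\alpha,\infty}\le C_{M'}T^{\alpha/2}\|v-v'\|^\pr_{\alpha,\infty}.
\]
By Proposition \ref{prop:lin}, the solution map is a contraction on this ball if $M'$ is large and $T$ is then chosen small. This gives existence with uniform $T_0$ and $M$. It also gives local uniqueness, since $M'$ may be arbitrarily large. Regular solutions are nonnegative, so the argument can be restarted. The solution thus continues for as long as $\|p(t)\|_{\alpha,\infty}$ stays bounded.

\subsection{Proof of (ii)}
We bound the solution on $[0,T]$, $T<T^*$, independently of $T$ and $W$. Constants $C$ depend only on $d$ and the ellipticity bounds. Constants $C'$ may also depend on the coefficients and on $M_0$.

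Choose $r_0\in(0,1]$ such that $(r_0+r)|\partial_ra|\le2\theta_0$ for $r\ge0$. Together with \eqref{weak}, this gives
\begin{equation}\label{aosc}
|a(t,x,r)-a(t,x,\bar r)|\le C\theta_0\min\Big\{1,\frac{|r-\bar r|}{r_0+\bar r}\Big\},\qquad r,\bar r\ge0 .
\end{equation}
Extend $p$ by $p_0$ to negative times. Fix $(t_0,x_0)\in[0,T]\times\R^d$, and let $Z_R=(t_0-R^2,t_0]\times B_R(x_0)$ for $R\le1$. Write $(f)_R$ for the mean and $\|f\|_R$ for the root mean square of $f$ over $Z_R$. Set
\[
m^u(R)=r_0+(p^u)_R,\qquad\omega^u(R)=\|p^u-(p^u)_R\|_R,\qquad\varrho(R)=\operatorname*{ess\,sup}_u\frac{\omega^u(R)}{m^u(R)} .
\]
By Minkowski's inequality,
\begin{equation}\label{mink}
\|\rho^u-(\rho^u)_R\|_R\le(W\omega(R))^u\le\varrho(R)\big(r_0+(\rho^u)_R\big).
\end{equation}

\textbf{Step 1: Comparison with constant coefficients.} We omit $u$. With $A_0=a(t_0,x_0,(\rho)_R)$, we have $\partial_tp=\nabla^2:(A_0p+F_2)-\dv F_1$. Here $F_2=(a-A_0)p$ and $F_1=bp$ for $t>0$, while $F_2=-A_0(p_0-p_0(x_0))$ and $F_1=0$ for $t<0$.

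Let $g$ solve the same equation on the whole space with sources $F_l1_{Z_R}$, starting from zero at time $t_0-R^2$. Plancherel's theorem gives $\|g\|_R\le C\|F_2\|_R+CR\|F_1\|_R$. By \eqref{aosc} and \eqref{mink},
\begin{equation}\label{gbound}
\|g\|_R\le C(\theta_0+C'R^\alpha)\,\omega(R)+C\big(\theta_0\min\{1,\varrho(R)\}+C'R^\alpha\big)m(R).
\end{equation}
The difference $p-g$ solves a homogeneous equation with constant coefficients in $Z_R$. Interior estimates therefore give
\begin{equation}\label{reverse}
\|p\|_{R/2}\le C(p)_R+C\|g\|_R ,
\end{equation}
and, for $\lambda\le1/2$,
\begin{equation}\label{decay}
\omega(\lambda R)\le C\lambda\,\omega(R)+C_\lambda\|g\|_R,\qquad|m(\lambda R)-m(R)|\le C_\lambda\omega(R).
\end{equation}
Fix $\lambda$ with $C\lambda\le\lambda^\alpha/16$, and put $\epsilon_*=1/(2C_\lambda)$, where we may assume $C_\lambda\ge1$. If $\theta_0$ and $R_0$ are small, then for $R\le R_0$
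\begin{equation}\label{iter}
\omega(\lambda R)\le\frac{\lambda^\alpha}8\Big(\omega(R)+\min\{\epsilon_*,\ \varrho(R)+C'R^\alpha\}\,m(R)\Big).
\end{equation}

\textbf{Step 2: A bound at scale $R_0$.} Conservation of mass gives $(p)_R\le CR^{-d}$. Insert \eqref{gbound} into \eqref{reverse} with $R=R_0$, cover $Z_{R_0}$ by boundedly many cylinders of radius $R_0/2$, and take the supremum over all centres with $t_0\le T$. This supremum is finite, and centres with $t_0\le0$ are controlled by $M_0$. For small $\theta_0$ and $R_0$ the $L^2$ terms on the right are absorbed. Hence $\omega(R_0)\le C'$.

\textbf{Step 3: Iteration.} If $\omega(R)>\epsilon_*m(R)$, then \eqref{iter} gives $\omega(\lambda R)\le\omega(R)/4$. Since $m\ge r_0$, this can happen only a bounded number of times in succession, starting from $R_0$. If $\omega(R)\le\epsilon_*m(R)$, then $m(\lambda R)\ge m(R)/2$ by \eqref{decay}, and \eqref{iter} gives $\omega(\lambda R)\le\epsilon_*m(\lambda R)$.

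Thus $\varrho(R)\le\epsilon_*$ for all $R=\lambda^nR_0$ with $n\ge C'$. For these radii \eqref{iter} yields
\[
\varrho(\lambda R)\le\tfrac12\lambda^\alpha\varrho(R)+C'R^\alpha ,
\]
so $\varrho(R)\le C'R^\alpha$. By \eqref{decay}, $m(R)$ stays bounded as $R\to0$. Consequently $p\le C'$ and $\omega(R)\le C'R^\alpha$ at every centre. Comparing means over nested cylinders, as in Campanato's characterization of H\"older spaces, gives $\|p\|^\pr_{\alpha,\infty}\le C'$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Constants do not depend on the graph, on $N$ or on $\eps$, and $N$ is large. Put
\[
\delta_N=\eps^\alpha+(D\eps^d)^{-1/2},\qquad\eta=N^{-\gamma\alpha/(d+6)},\qquad\ell=\eps\,\eta^{1/\alpha},\qquad R=N^{k+4}.
\]
By \eqref{regime},
\begin{equation}\label{par}
N^{-1/2}\le\delta_N\le2\eta^3,\qquad D\ell^d\ge\eta^{-5},\qquad\eps^d\ge\ell^d\ge1/N .
\end{equation}
We define
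\[
e_i=\rho^N_i-\rho_i,\qquad\nu_j(t)=\delta_{X^j_t}-p_j(t),\qquad m_j(t)=\delta_{X^j_t}+p_j(t).
\]
We write $\nu_j^\ell,m_j^\ell$ for the convolutions with $\ell^{-d}\chi(\cdot/\ell)$, where $\chi$ is a smooth probability density supported in the unit ball. Let
\[
\tau=T\wedge\inf\Big\{t\ge0:\ \max_i\sup_x|e_i(t,x)|\ge\eta^2\Big\}.
\]
Before $\tau$, the coefficients of \eqref{PS} are uniformly bounded.

Let $\Omega_0$ be the event that $|X^j_t|\le R$ and $|X^j_t-X^j_s|\le N|t-s|^{1/3}$ for all $j$ and all $s,t\le\tau$. By (H3) and Kolmogorov's criterion, $\P(\Omega_0^c)\le\frac12N^{-k}$. We work on $\Omega_0$ from now on. A statement holds \emph{with overwhelming probability} if the subset of $\Omega_0$ where it fails has probability $O(N^{-n})$ for every $n$.

On $\Omega_0$ and for $t\le\tau$, the functions $e_j$ and $\nu_j^\ell$ are H\"older continuous with constants $N^C$. On sets of diameter $N^C$, they can therefore be estimated up to an error $1/N$ by their values on a grid of $N^C$ points. In time we always use the grid point to the left.

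\subsection{Linear statistics}
Let $c\in[-1,1]^N$ be deterministic, and put $|c|=\sum_j|c_j|$. Let $\phi$ be a test function of scale $\lambda\in[\ell,1]$ centred at $x$, in the sense of Appendix \ref{app}. Let $u_j$ solve $(\partial_s+L_j)u_j=0$ with $u_j(t)=\phi$. Write $L_j^N$ for $L_j$ with $\rho_j$ replaced by $\rho_j^N$. It\^o's formula and \eqref{duality} give
\begin{equation}\label{ito}
\sum_jc_j\langle\phi,\nu_j(t)\rangle=Z+\int_0^t\sum_jc_j\big[(L^N_j-L_j)u_j\big](s,X^j_s)\,ds,
\end{equation}
where
\[
Z=\sum_jc_j\langle u_j(0),\nu_j(0)\rangle+\sum_jc_j\int_0^t\nabla u_j(s,X_s^j)\cdot\sigma\,dB^j_s .
\]
Set $S=\sup_{s\le\tau,\ \mu\ge\ell}\sum_j|c_j|\Gamma_\mu(X^j_s-x)$. We claim that for $\vartheta\in(0,1]$ and $\Lambda\ge1$, outside an event of probability $4e^{-\Lambda}$,
\begin{equation}\label{Z}
|Z|\le C\vartheta(|c|+S)+\frac{2\Lambda}{\vartheta\lambda^d}\qquad\text{on }\{t\le\tau\}.
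\end{equation}
Indeed, by Lemma \ref{lem:heat}, the summands in the first sum are independent, centred and bounded by $C\lambda^{-d}$, with variances at most $C|c_j|\lambda^{-d}$. On $\{t\le\tau\}$, the quadratic variation of the martingale is at most
\[
CS\int_0^t(\lambda+\sqrt{t-s})^{-d-2}ds\le CS\lambda^{-d}.
\]
Chernoff's bound and the exponential supermartingale, both with parameter $\pm\vartheta\lambda^d$, give \eqref{Z}.

\begin{lemma}\label{lem:stat}
Let $c\in[-1,1]^N$ be deterministic and $\Lambda\ge1$. Outside an event of probability $N^Ce^{-\Lambda}$, the following hold on $\Omega_0$ for all $t\le\tau$:
\begin{align}
\sum_j|c_j|\Gamma_\mu(X^j_t-x)&\le C|c|+\frac{C\Lambda}{\eta\ell^d}&&(x\in\R^d,\ \mu\ge\ell),\label{stat1}\\
\Big|\sum_jc_j\nu_j^\ell(t,x)\Big|&\le C\eta|c|+\frac{C\Lambda}{\eta\ell^d}&&(|x|\le2R).\label{stat2}
\end{align}
\end{lemma}
\begin{proof}
Estimate \eqref{stat1} is trivial if $\mu\ge1$ or $|x|>2R$. Fix a grid point $x$ with $|x|\le2R$. For $t\le\tau$, Lemma \ref{lem:heat} bounds the integral in \eqref{ito} by $C\eta^2S\log N\le C\eta S$.

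Apply \eqref{ito} and \eqref{Z} with weights $|c_j|$, with $\vartheta=\eta$, and with $\phi$ a fixed multiple of $\Gamma_\mu(\cdot-x)$. Do this for all $\mu=2^n\ell\le1$ and all grid times. Since $\langle\Gamma_\mu(\cdot-x),p_j\rangle\le C$, we get
\[
S\le C|c|+C\eta S+C\Lambda/(\eta\ell^d).
\]
As $S$ is finite and $\eta$ is small, \eqref{stat1} follows. A second application, with weights $c_j$ and the mollifier as test function, gives \eqref{stat2}. A union bound over the grid finishes the proof.
\end{proof}

Take $c_j=\xi_{ij}$ and $\Lambda=\log^2N$. By \eqref{par}, with overwhelming probability,
\begin{equation}\label{dens}
\sum_jw_{ij}\langle\Gamma_\mu(\cdot-x),m_j(t)\rangle\le C,\qquad(Wm^\ell)_i(t,x)\le C
\end{equation}
for all $i$, $t\le\tau$, $x\in\R^d$ and $\mu\ge\ell$. We assume \eqref{dens} from now on.

\subsection{The equation for the error}
Let $G_j(\cdot,\cdot\,;t,x)$ be the function $u_j$ with terminal value $V_\eps(x-\cdot)$. Define the deterministic kernels
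\begin{align*}
H_j(s,y;t,x)&=\partial_ra(s,y,\rho_j):\nabla_y^2G_j+\partial_rb(s,y,\rho_j)\cdot\nabla_yG_j,\\
h(s,y;t,x)&=\mu^{-2}\Gamma_\mu(x-y),\qquad\mu=\eps+\sqrt{t-s}.
\end{align*}
Then $\iint h\,dy\,ds\le C\log N$. By Lemma \ref{lem:heat}, $H_j$ is H\"older continuous in all variables with constant $N^C$, and
\begin{equation}\label{H}
|H_j|+\eps|\nabla_xH_j|\le Ch,\qquad|H_j(s,y;t,x)-H_j(s,y';t,x)|\le C\eta h\quad\text{for }|y-y'|\le\ell .
\end{equation}
The first moments of $p_j(s)$ are bounded, and $h\le N^3$. Hence distant regions are negligible:
\begin{equation}\label{far}
\int_0^t\!\!\int h\,1_{\{|y|>2R\text{ or }|x|>4R\}}\,\big(m_j(s,dy)+m^\ell_j(s,y)dy\big)\,ds\le C/N .
\end{equation}

A \emph{field} is a bounded continuous map $f:[0,\tau]\times\R^d\to\R^N$. It may be random and need not be adapted. We define
\[
(\sK f)_j(t,x)=\int_0^tH_j(s,X^j_s;t,x)f_j(s,X^j_s)\,ds,\qquad
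(\bK f)_j(t,x)=\int_0^t\!\!\int H_j\,f_j\,p_j\,dy\,ds,
\]
and $\sE=\sK-\bK$.

\begin{lemma}\label{lem:noise}
With overwhelming probability, the field $\mathsf n=e-W\sK e$ satisfies
\[
\|\mathsf n\|_\infty\le C\log^2N\,\big(\delta_N+\eta^2\|e\|_\infty\big).
\]
\end{lemma}
\begin{proof}
Use \eqref{ito} with $c_j=\xi_{ij}$ and $\phi=V_\eps(x-\cdot)$, and divide by $N_i$. The left-hand side is $\rho^N_i-V_\eps*\rho_i=e_i+O(\eps^\alpha)$. By Taylor's formula and \eqref{dens}, the integral equals $(W\sK e)_i$ up to an error $C\eta^2\|e\|_\infty\log N$.

By \eqref{Z} with $\vartheta=(D\eps^d)^{-1/2}$ and $\Lambda=\log^2N$, we have $|Z|/N_i\le C\delta_N\log^2N$. This proves the bound at grid points with $|x|\le4R$. It extends to all such $(t,x)$, because $\mathsf n$ is H\"older continuous with constant $N^C$. For $|x|>4R$, each of $\rho^N_i$, $V_\eps*\rho_i$ and $(W\sK e)_i$ is $O(1/N)$.
\end{proof}

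\subsection{Inverting the random operator}
For a field $f$, set
\[
\|f\|_*=\sup_{t\le\tau,\ x}\ \sum_j\pi_j\int_0^t\!\!\int h(s,y;t,x)\,|f_j(s,y)|\,m_j(s,dy)\,ds .
\]
For a field $z$ with a bounded spatial gradient, set
\begin{gather*}
z_j^\sharp(t,x)=\sup_{|x'-x|\le\eps}\big(|z_j(t,x')|+\eps|\nabla z_j(t,x')|\big),\\
\tn z_\infty=\sup_{t,x}\|Wz^\sharp(t,x)\|_{L^\infty},\qquad\tn z_1=\sup_{t,x}\|z^\sharp(t,x)\|_{L^1(\pi)} .
\end{gather*}
The average in $\tn z_\infty$ is needed because $\sK f$ is very large at the few vertices whose particles are near $x$.

The function $h$ changes by a bounded factor over distances $\ell$. So if $|f_j(s,y')|\le F_j(s,y)$ whenever $|y-y'|\le\ell$, then
\begin{equation}\label{star}
\|f\|_*\le C\log N\ \sup_{s,y}\sum_j\pi_jF_j(s,y)\,m^\ell_j(s,y).
\end{equation}
From \eqref{dens}, \eqref{H} and $\pi_j\ge N^{-2}$ we obtain
\begin{equation}\label{maps}
\begin{gathered}
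\tn{\sK f}_\infty+\tn{\bK f}_\infty+\|f\|_*\le C\log N\,\|f\|_\infty,\qquad\tn{\sK f}_1+\tn{\bK f}_1\le C\|f\|_*,\\
\|Wz\|_\infty\le\tn z_\infty\le N^2\tn z_1,\qquad\|Wz\|_*\le C\log N\,\tn z_1 .
\end{gathered}
\end{equation}
For the last bound, use \eqref{star} with $F=Wz^\sharp$, and move $W$ onto $m^\ell$ by symmetry.

Next we invert the deterministic part. Given $z$, let $v$ solve \eqref{lin} on $[0,\tau]$ with $q=p$, $v_0=0$, $F_2=A'Wz$ and $F_1=\fb'Wz$. By \eqref{duality},
\[
V_\eps*v=\bK W(z+V_\eps*v).
\]
Existence and uniqueness in Proposition \ref{prop:lin} therefore show that $\sR=(I-\bK W)^{-1}$ exists, with $\sR z=z+V_\eps*v$. We have $(V_\eps*v)^\sharp\le C\Gamma_\eps*|v|$. By interpolation, $\|Wz\|_{\kappa',L^\iota}\le C\eps^{-\kappa'}\tn z_\iota$ for $\iota\in\{1,\infty\}$. Hence, for every $\kappa'\in(0,\alpha]$,
\begin{equation}\label{res}
\tn{\sR z}_\iota\le C_{\kappa'}\eps^{-\kappa'}\tn z_\iota,\qquad\iota\in\{1,\infty\}.
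\end{equation}

The key step is the following claim, whose proof occupies Section \ref{sec:claim}.

\begin{claim}\label{claim}
With overwhelming probability, every field $z$ with a bounded spatial gradient admits a decomposition $W\sE Wz=f'+f''$ into fields with
\[
\|f'\|_\infty\le C\eta\log^3N\,\tn z_\infty,\qquad\|f''\|_*\le C\eta\log^3N\,\tn z_1 .
\]
\end{claim}

Define $\sU=(I-W\bK)^{-1}=I+W\sR\bK$ and $\sS=\sU W\sE=W\sR\sE$. The identity $e=\mathsf n+W\sK e$ becomes
\begin{equation}\label{fixed}
e=\sU\mathsf n+\sS e .
\end{equation}
Fix an integer $n$, independent of $N$, with $\eta^n\le N^{-3}$. Let $\Theta$ be a positive power of $N$ so small that
\[
\Theta^{3n+2}\le\min\{\eta^{-1/2},N^{\kappa/2}\}.
\]
Use \eqref{maps} and \eqref{res} with a sufficiently small $\kappa'$. Then $\sU$ and $\sS$ have norm at most $\Theta$ with respect to both $\|\cdot\|_\infty$ and $\|\cdot\|_*$. Moreover,
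\[
\tn{\sR\sE f}_\infty\le\Theta\|f\|_\infty,\quad\tn{\sR\sE f}_1\le\Theta\|f\|_*,\quad\|\sS f\|_\infty\le N^2\Theta\|f\|_*,\quad\|f\|_*\le\Theta\|f\|_\infty .
\]
Now $\sS^2f=\sU(W\sE Wz)$ with $z=\sR\sE f$. Claim \ref{claim} thus gives $\sS^2f=g'+g''$, where
\[
\|g'\|_\infty\le\Theta^3\eta\|f\|_\infty,\qquad\|g''\|_*\le\Theta^3\eta\|f\|_*,\qquad\|g''\|_\infty\le\Theta^3\|f\|_\infty .
\]
The third bound follows from the first and the triangle inequality.

Starting from $f_0=f$, apply this repeatedly to write $\sS^2f_{l-1}=g_l'+f_l$. Then
\[
\sS^{2n+1}f=\sum_{l=1}^n\sS^{2(n-l)+1}g'_l+\sS f_n ,
\]
and therefore
\[
\|\sS^{2n+1}f\|_\infty\le\big(n\Theta^{3n+1}\eta+N^2\Theta^{3n+2}\eta^n\big)\|f\|_\infty\le\tfrac12\|f\|_\infty .
\]
Iterating \eqref{fixed} $2n+1$ times and using Lemma \ref{lem:noise}, we obtain
\[
\|e\|_\infty\le C\Theta^{2n+1}\log^2N\,\big(\delta_N+\eta^2\|e\|_\infty\big).
\]
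The last term can be absorbed. By \eqref{par}, it follows that $\|e\|_\infty\le\min\{N^\kappa\delta_N,\eta^2/2\}$ on $[0,\tau]$. Since $t\mapsto\max_i\sup_x|e_i(t,x)|$ is continuous, this forces $\tau=T$. Part (i) follows.

\subsection{Proof of (ii)}
Consider any sequence of admissible graphs, scales $\eps$ and $n$-tuples of distinct vertices, with $N\to\infty$. Along a subsequence, the $n$ functions $\rho_{i_l}$ and the $n$ initial densities converge locally uniformly. No mass is lost, by (H3).

The stopped processes $(X^{i_l}_{\cdot\wedge\tau})_{l\le n}$ are tight, and $\P(\tau<T)\to0$. By (i), every limit point solves the martingale problem on $\R^{nd}$ with the limiting block diagonal coefficients and the limiting product initial law. The measures $Q_{i_1}\otimes\dots\otimes Q_{i_n}$ are also tight, and their limit points solve the same problem. This problem has a unique solution \cite[Chapter 7]{SV}, so the distance tends to zero along the subsequence. As the sequence was arbitrary, (ii) follows. \qed

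\section{Details for the proof of Theorem \ref{thm:main}: Proof of Claim \ref{claim}}\label{sec:claim}
Lemma \ref{lem:stat} applies only to deterministic weights, whereas the weights $Wz$ in the claim depend on the particles in an unknown way. We first remove this restriction. Let
\[
\mathcal B=\{z\in\R^N:\ (W|z|)_i\le1\text{ for all }i\}.
\]

\subsection{A uniform law of large numbers}
\begin{lemma}\label{lem:mixing}
Let $\mathfrak h\in[-1,1]^N$ be deterministic. With overwhelming probability, for all $s\le\tau$, all $|y|\le2R$ and all $g,z\in\mathcal B$,
\[
\Big|\sum_j\pi_j(Wg)_j(Wz)_j\,\mathfrak h_j\,\nu^\ell_j(s,y)\Big|\le C\eta\log N\,\big(\|g\|_{L^1(\pi)}+\|z\|_{L^1(\pi)}\big).
\]
\end{lemma}
\begin{proof}
Put $[z]=\sum_jN_j|z_j|$. Split the vertices into at most $C\log N$ classes of the form $J=\{j:\Delta\le N_j<2\Delta\}$. For one such class, let
\[
\mathsf B(g,z)=\sum_{j\in J}N_j(Wg)_j(Wz)_j\,\mathfrak h_j\,\nu_j^\ell(s,y),\qquad\omega=\frac{\eta^2\Delta}{9\log N}.
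\]
It suffices to show that
\begin{equation}\label{B}
|\mathsf B(g,z)|\le C\eta\,([g]+[z]).
\end{equation}

\textbf{Step 1: Lattice vectors.} Consider pairs $g',z'\in\omega\mathbb Z^N$ with $|Wg'|,|Wz'|\le2$ on $J$. Call
\[
n=\omega^{-1}\sum_l(|g_l'|+|z_l'|)
\]
the size of the pair. There are at most $(4N)^n$ pairs of size $n$. To each of them apply \eqref{stat2} with
\[
c_j=\frac{1_J(j)}{8\Delta}\,N_j(Wg')_j(Wz')_j\,\mathfrak h_j,\qquad\Lambda=n\log^2N .
\]
The sum of the failure probabilities over all pairs of size $n\ge1$ is smaller than any power of $N$.

By symmetry of $W$ we have $8\Delta|c|\le2[g']$. Since all degrees are at least $D$, we also have $n\le([g']+[z'])/(\omega D)$. Hence, simultaneously for all such pairs,
\[
|\mathsf B(g',z')|\le C\eta[g']+\frac{C\Delta\,n\log^2N}{\eta\ell^d}\le C\Big(\eta+\frac{\log^3N}{\eta^3D\ell^d}\Big)([g']+[z']).
\]
By \eqref{par}, this is \eqref{B} for $(g',z')$.

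\textbf{Step 2: Sparse encoding.} We show that each $z\in\mathcal B$ has an approximation $z'\in\omega\mathbb Z^N$ with
\[
|Wz'-Wz|\le\eta\ \text{ on }J,\qquad[z']\le2[z].
\]
This statement is deterministic. On an auxiliary probability space, let $z'_l=\omega\operatorname{sgn}(z_l)n_l$, where the $n_l$ are independent Poisson variables with means $|z_l|/\omega$.

For $j\in J$, the difference $(Wz'-Wz)_j$ is a linear combination of centred Poisson variables with coefficients bounded by $\omega/\Delta$. Its variance is at most $(\omega/\Delta)(W|z|)_j\le\omega/\Delta$. By Bernstein's inequality, its modulus exceeds $\eta$ with probability at most
\[
2\exp\big(-\eta^2\Delta/(3\omega)\big)=2N^{-3}.
\]
By Markov's inequality, $[z']>2[z]$ has probability at most $1/2$. So a suitable $z'$ exists.

\textbf{Step 3: Conclusion.} By symmetry of $W$ and \eqref{dens}, every vector $g$ satisfies
\begin{equation}\label{abs}
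\sum_jN_j(W|g|)_j\,m^\ell_j=\sum_iN_i|g_i|\,(Wm^\ell)_i\le C[g].
\end{equation}
Given $g,z\in\mathcal B$, choose $g',z'$ as in Step 2. Then
\[
|\mathsf B(g,z)-\mathsf B(g',z')|\le\eta\sum_{j\in J}N_j\big(|Wg|_j+|Wz'|_j\big)m_j^\ell\le C\eta([g]+[z]).
\]
Together with Step 1, this proves \eqref{B}.
\end{proof}

\subsection{Proof of the claim}
By homogeneity, assume $\tn z_\infty=1$. Let $f=W\sE Wz$.

\textbf{Step 1: A dual estimate.} We show that, with $\eta_1=C\eta\log^2N$,
\begin{equation}\label{dual}
\Big|\sum_i\pi_ig_if_i(t,x)\Big|\le\eta_1\big(\|g\|_{L^1(\pi)}+\tn z_1\big)\qquad\text{for all }g\in\mathcal B,\ t\le\tau,\ x\in\R^d .
\end{equation}
By symmetry of $W$, the sum equals
\[
\int_0^t\sum_j\pi_j(Wg)_j\int H_j(s,y;t,x)\,(Wz)_j(s,y)\,\nu_j(s,dy)\,ds .
\]
We make three modifications. Each costs at most $C\eta\log N\,\|g\|_{L^1(\pi)}$.

First, we replace $\nu_j(s,dy)$ by $\nu_j^\ell(s,y)dy$. We have $|Wz|+\eps|\nabla Wz|\le1$. By \eqref{H}, the function $H_j(Wz)_j$ therefore varies by at most $C\eta h$ over distances $\ell$. The cost is then bounded by symmetry of $W$ and \eqref{dens}.

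Second, we discard the region where $|y|>2R$ or $|x|>4R$, using \eqref{far}.

Third, on the remaining region we have $h\ge N^{-C}$. The vector $(H_j/(Ch))_j\in[-1,1]^N$ is thus a H\"older function of $(s,y,t,x)$ with constant $N^C$. Its range has a deterministic $\eta$-net in the maximum norm with at most $N^C$ elements. We replace the vector by a nearest element $\mathfrak h$ of this net. The cost is bounded by \eqref{abs}.

With overwhelming probability, Lemma \ref{lem:mixing} holds for all elements of the net. This event does not depend on $z$ or $g$. Since $z(s,y)\in\mathcal B$, we can apply the lemma for each $(s,y)$. Integration against $h$ gives \eqref{dual}.

\textbf{Step 2: Truncation.} Fix $(s,y)$. By \eqref{dens}, the vector
\[
g_i=C^{-1}m_i^\ell(s,y)\operatorname{sgn}\big(f_i(s,y)\big)\,1_{\{|f_i(s,y)|>\eta_1\}}
\]
belongs to $\mathcal B$. Inserting it into \eqref{dual} at the point $(s,y)$ gives
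\begin{equation}\label{trunc}
\sum_i\pi_i\,m^\ell_i(s,y)\,\big(|f_i(s,y)|-\eta_1\big)^+\le C\eta_1\tn z_1 .
\end{equation}
Let $f'$ be the truncation of $f$ to $[-2\eta_1,2\eta_1]$, and let $f''=f-f'$. By \eqref{maps}, $\eps|\nabla f|\le C\log N$, so $f$ varies by at most $\eta_1$ over distances $\ell$. Consequently
\[
|f''_i(s,y')|\le\big(|f_i(s,y)|-\eta_1\big)^+\qquad\text{whenever }|y-y'|\le\ell .
\]
Now \eqref{star} and \eqref{trunc} give $\|f''\|_*\le C\eta_1\log N\,\tn z_1$. Since $\|f'\|_\infty\le2\eta_1$, the claim is proved. \qed

\section{Proof of Theorem \ref{thm:graphon}}\label{sec:graphon}
To apply Theorem \ref{thm:main}, we need regular solutions on the finite graphs on the whole interval $[0,T]$.

\begin{lemma}\label{lem:stab}
Let $W$ belong to a finite graph. Let $E\in\{L^1(\pi),L^\infty(\pi)\}$ satisfy $\|W\|_{E\to L^\infty}\le M$, and let $\kappa\in(0,\alpha]$. Suppose that $q\ge0$, $\|q\|^\pr_{\alpha,\infty}\le M$ and
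\[
\partial_tq=\nabla^2:\big(a(\cdot,Wq)q+F_2\big)-\dv\big(b(\cdot,Wq)q+F_1\big)\qquad\text{on }[0,T].
\]
If $\mathfrak e=\|F_2\|_{\kappa,E}+\|F_1\|_{0,E}$ is small enough, then \eqref{FPE} has a solution $\tilde q$ with $\tilde q(0)=q(0)$ and
\[
\|\tilde q-q\|^\pr_{\kappa,E}\le C\mathfrak e,\qquad\|\tilde q\|^\pr_{\kappa,\infty}\le C .
\]
The smallness threshold and $C$ do not depend on the graph.
\end{lemma}
\begin{proof}
The difference $v=\tilde q-q$ must solve \eqref{lin} with $\eps=0$, $v_0=0$ and sources $\mathcal N_l(v)-F_l$. Since $W$ maps $E$ into $L^\infty$, \eqref{taylor} gives, on the unit ball,
\[
\|\mathcal N_l(v)-\mathcal N_l(v')\|_{\kappa,E}\le C\big(\|v\|_{\kappa,E}+\|v'\|_{\kappa,E}\big)\|v-v'\|_{\kappa,E}.
\]
By Proposition \ref{prop:lin}, there is a fixed point in a ball of radius $C\mathfrak e$. In particular $\|W\tilde q\|^\pr_{\kappa,\infty}\le C$. Now regard \eqref{FPE} as a linear equation with $A=a(\cdot,W\tilde q)$ and $A'=\fb'=0$. Proposition \ref{prop:lin}, with exponent $\kappa$ and the space $L^\infty$, gives the second bound.
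\end{proof}

\textbf{Step 1: From $K$ to $K^N$.} Let $W_N$ be the averaging operator of the weighted graph $(K^N_{ij})$. Its degrees are at least $cN$. Hence $\pi$ is comparable to the uniform measure, and $\|W_N\|_{L^1(\pi)\to L^\infty}\le C$.

The $L^\infty\to L^1$ norm of a kernel is at most four times its cut norm \cite[Section 8.2]{Lov}. Applying this to the numerator and denominator of $W_{K^N}$, we get
\begin{equation}\label{cut}
\|(W_{K^N}-W_K)f\|_{L^1[0,1]}\le C\|K^N-K\|_\square\|f\|_\infty .
\end{equation}
Let $q_i=N\int_{I_i}p^u\,du$. Then $(W_Nq)_i=(W_{K^N}p)^u$ for $u\in I_i$. So $q$ satisfies the equation in Lemma \ref{lem:stab} with
\[
F_{2,i}=N\int_{I_i}\Big(a\big(\cdot,(W_Kp)^u\big)-a\big(\cdot,(W_{K^N}p)^u\big)\Big)p^u\,du
\]
and the analogous $F_1$. These errors are bounded in $\|\cdot\|_{\alpha,\infty}$. By \eqref{cut}, they are $O(\|K^N-K\|_\square)$ in $\|\cdot\|_{0,L^1}$. Interpolation and Lemma \ref{lem:stab} give a solution $\tilde p$ for $W_N$ with
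\[
\|\tilde p-q\|_{0,L^1}\le C\|K^N-K\|_\square^{1/2},\qquad\|\tilde p\|^\pr_{\alpha/2,\infty}\le C .
\]

\textbf{Step 2: From $K^N$ to the sampled graph.} Let $W_\xi$ be the averaging operator of $(\xi_{ij})$. The $\tilde p_j$ are deterministic, uniformly H\"older continuous, and have bounded first moments. Hence $\tilde p_j(t,x)\le C|x|^{-c}$.

Apply Bernstein's inequality to $\sum_j\xi_{ij}$ and to $\sum_j\xi_{ij}\tilde p_j(t,x)$ on a grid of $N^C$ points. With probability at least $1-\frac12N^{-k}$, we obtain
\[
D\ge cq_NN,\qquad\|(W_\xi-W_N)\tilde p\|_{0,\infty}\le C(q_NN)^{-1/2}\log N .
\]
On this event, $\tilde p$ is an approximate solution for $W_\xi$. Apply Lemma \ref{lem:stab} with $E=L^\infty$, with $\alpha/2$ in place of $\alpha$, and with $\kappa=\alpha/4$. It gives a solution $p^\xi$ for $W_\xi$ such that
\[
\|p^\xi-\tilde p\|_{0,\infty}\le N^{-c},\qquad\|p^\xi\|^\pr_{\alpha/4,\infty}\le C .
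\]

\textbf{Step 3: The particles.} On the same event $D\eps^d\ge cN^\gamma$, so \eqref{regime} holds with a smaller $\gamma$. Conditionally on the graph, Theorem \ref{thm:main} applies with exponent $\alpha/4$. Part (i), Steps 1 and 2, and \eqref{cut} give \eqref{graphonrate}.

Let $\psi$ be bounded and Lipschitz on $[0,1]\times C([0,T];\R^d)$. Part (ii) with $n=2$ shows that
\[
\frac1N\sum_i\Big(\psi(i/N,X^i)-\int\psi(i/N,\cdot)\,dQ_i\Big)\to0\qquad\text{in }L^2(\P).
\]
By the preceding estimates and equicontinuity, $(W_\xi p^\xi)_{\lceil Nu\rceil}\to\rho^u$ and $p_{0,\lceil Nu\rceil}\to p_0^u$ locally uniformly, in measure with respect to $du\otimes\P$. As in the proof of Theorem \ref{thm:main}(ii), the solution of the martingale problem depends continuously on these data. Hence $d_{BL}(Q_{\lceil Nu\rceil},Q^u)\to0$ in measure, and the empirical measures converge as asserted. \qed

\appendix
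\section*{Appendix}
\section{Backward equations and their estimates}\label{app}
Let $L=A:\nabla^2+\fb\cdot\nabla$ be uniformly elliptic on $[0,T]\times\R^d$. Assume that its coefficients are bounded, $\alpha/2$-H\"older in time and $\alpha$-H\"older in space. For $\lambda\in(0,1]$, we call $\phi$ a \emph{test function of scale $\lambda$ centred at $x$} if
\[
\lambda^n|\nabla^n\phi|\le\Gamma_\lambda(\cdot-x)\qquad\text{for }0\le n\le3 .
\]
Up to constant factors, this class contains $\Gamma_\lambda(\cdot-x)$ and $\lambda^{-d}\phi_0((x-\cdot)/\lambda)$ for every Schwartz function $\phi_0$.

\begin{lemma}\label{lem:heat}
Let $\phi$ be such a function, and let $u$ be the bounded solution of $(\partial_s+L)u=0$ with $u(t)=\phi$. Put $\mu=\lambda+\sqrt{t-s}$. Then, for $n\le2$ and $|y-y'|\le\mu$,
\begin{gather*}
|\nabla^nu(s,y)|\le C\mu^{-n}\Gamma_\mu(y-x),\\
|\nabla^nu(s,y)-\nabla^nu(s,y')|\le C\big(|y-y'|/\mu\big)^\alpha\mu^{-n}\Gamma_\mu(y-x).
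\end{gather*}
Moreover, $\nabla u$ and $\nabla^2u$ are $\alpha/3$-H\"older continuous in $(s,y,t)$, with constant $C\lambda^{-d-3}$.
\end{lemma}
\begin{proof}
The fundamental solution satisfies the Gaussian bound $C(t-s)^{-d/2}e^{-c|y-y'|^2/(t-s)}$ \cite[Chapter IV, \S13]{LSU}, which is at most $C\Gamma_{\sqrt{t-s}}(y-y')$. The convolution identity for $\Gamma$ gives $|u(s,y)|\le C\Gamma_\mu(y-x)$.

The remaining bounds follow from the local Schauder estimates \cite[Chapter IV, \S10]{LSU}, rescaled to cylinders of radius $2\mu$. These bound the $C^{1+\alpha/2,2+\alpha}$ norm on a smaller cylinder by the supremum norm, plus the $C^{2+\alpha}$ norm of the terminal value if the cylinder reaches time $t$. If $t-s\ge\lambda^2$, use the time interval $[s,(s+t)/2]$. Otherwise use the estimate up to time $t$.

The global Schauder estimate gives $\|u\|_{C^{1+\alpha/2,2+\alpha}}\le C\lambda^{-d-3}$. By the maximum principle, changing $t$ to $t'$ changes $u$ by at most $\|L\phi\|_\infty|t-t'|$. Interpolation between these two bounds gives the last assertion.
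\end{proof}

Finally, let $v$ be a bounded continuous distributional solution of $\partial_sv=L^*v+\nabla^2:F_2-\dv F_1$, with bounded $F_1,F_2$. By Lemma \ref{lem:heat}, the functions $u,\nabla u,\nabla^2u,\partial_su$ are continuous and integrable. After approximation we may thus use $u$ as a test function, which gives
\begin{equation}\label{duality}
\langle\phi,v(t)\rangle=\langle u(0),v(0)\rangle+\int_0^t\!\!\int\big(F_2:\nabla^2u+F_1\cdot\nabla u\big)\,dy\,ds .
\end{equation}

\end{document}
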